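# A short proof of single-bubble concentration for a slightly subcritical problem with non-power nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Clapp, Pardo, Pistoia and Saldaña that every non-degenerate critical point of the Robin function generates blowing-up solutions of $-\Delta u=|u|^{4/(N-2)}u/[\ln(e+|u|)]^\varepsilon$. The proof consists of one contraction in a fixed Hilbert space and the Pohozaev identities with a fixed cut-off. It is the same in every dimension $N\ge3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge 3$, be a bounded smooth domain. Put
$$m=\frac{N-2}{2},\qquad p=\frac{N+2}{N-2},\qquad \ell(s)=\ln(e+s),$$
so that $m(p+1)=N$ and $m(p-1)=2$. We study
$$-\Delta u=\frac{|u|^{p-1}u}{\ell(|u|)^{\varepsilon}}\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).\tag{1}$$

The bubbles
$$U(y)=\alpha(1+|y|^2)^{-m},\qquad U_{\delta,\xi}(x)=\delta^{-m}U\Big(\frac{x-\xi}{\delta}\Big),\qquad \alpha=[N(N-2)]^{m/2},$$
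solve $-\Delta u=u^p$ in $\mathbb R^N$. Let $H(\cdot,\xi)$ be the harmonic function in $\Omega$ with boundary values $|x-\xi|^{2-N}$. The function $H$ is smooth, symmetric and positive on $\Omega\times\Omega$, and $\varrho(\xi)=H(\xi,\xi)$ is the Robin function. Set
$$b=\alpha\int_{\mathbb R^N}U^p,\qquad \gamma=\frac{2}{(p+1)\,b}\int_{\mathbb R^N}U^{p+1}.$$

**Theorem.** *Let $\xi^*\in\Omega$ be a non-degenerate critical point of $\varrho$ or, more generally, an isolated zero of $\nabla\varrho$ with non-zero Brouwer index. There is $\varepsilon_0>0$ such that, for every $\varepsilon\in(0,\varepsilon_0)$, problem (1) has a positive solution*
$$u_\varepsilon=U_{\delta_\varepsilon,\xi_\varepsilon}+\Phi_\varepsilon,\qquad \int_\Omega|\nabla\Phi_\varepsilon|^2=O\Big(\frac{\varepsilon}{|\ln\varepsilon|}\Big),$$
*where, as $\varepsilon\to0$,*
$$\xi_\varepsilon\to\xi^*,\qquad \delta_\varepsilon\Big(\frac{|\ln\varepsilon|}{\varepsilon}\Big)^{\frac1{N-2}}\to\Big(\frac{\gamma}{\varrho(\xi^*)}\Big)^{\frac1{N-2}}>0.$$
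*Moreover, $\delta_\varepsilon^{-m}\Phi_\varepsilon\to-\alpha H(\cdot,\xi^*)$ in $H^1(\Omega)$.*

### Previous results

For non-degenerate $\xi^*$, existence with these rates is the main theorem of Clapp, Pardo, Pistoia and Saldaña [6]. It is the analogue of results for the power $u^{p-\varepsilon}$, for which see [2]. Their Lyapunov–Schmidt reduction splits each reduced equation into eight terms. Estimating them requires case distinctions on $N$ and two appendices on the logarithm. The June 2020 preprint states the theorem for $N\ge3$, while the journal version is quoted in [3, 8] for $N\ge4$.

Ben Ayed, Fourti and Ghoudi [3] constructed multispike solutions for $N\ge4$. They note that their remainder estimate is insufficient for $N=3$. Deng and Yu [7] and Fourti and Ghoudi [8] constructed bubble towers. The theorem of [8] covers all $N\ge3$ and stable critical points, and includes a single bubble. Its proof combines the gradient expansions of [3] with an expansion of the energy.

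### What is new

The contribution is a simpler proof of the full statement, including $N=3$. It rests on three observations.

1. **A crude remainder estimate suffices.** We need only that the solution of an auxiliary problem is within $o(\delta^m)$ of the projected bubble in $H^1_0(\Omega)$. This follows from the compactness of one fixed operator. No tables of $L^q$ norms, second derivatives of the nonlinearity, or estimates of projected kernel elements are needed.

2. **The reduced equations can be evaluated away from the bubble.** We take them to be Pohozaev identities with a fixed cut-off. Except for one term, these involve $u$ only away from $\xi$. There $u$ has size $\delta^m$, so the crude estimate determines the leading order. We use neither an energy expansion nor pointwise bounds on the remainder, and the difficulty in dimension three does not arise.

3. **The remaining term has a non-negative integrand.** Its limit follows by dominated convergence. The terms of order $\varepsilon\ln|\ln\varepsilon|$, which have to be cancelled in [3, 6], never enter the reduced equations.

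Several ideas are borrowed. Han [9] and Rey [11] used Pohozaev-type identities to find the rate and location of blow-up for the power problem. Peng, Wang and Yan [10] used local Pohozaev identities as the reduced equations of a construction. Perturbing from the bubbles in the fixed space $D^{1,2}(\mathbb R^N)$ is in the spirit of [1]. Adding the projection onto the kernel to make an operator invertible is E. Schmidt's classical device.

### Results used without proof

Let $D=D^{1,2}(\mathbb R^N)$, with norm $\|v\|=|\nabla v|_2$, where $|\cdot|_r$ is the $L^r$ norm. Define
$$Z_0^\xi w=(x-\xi)\cdot\nabla w+mw,\qquad Z_j^\xi w=\partial_jw\quad(1\le j\le N).$$
Write $Z_j=Z_j^0$ and $\psi_j=Z_jU$. Note that $|\psi_j|\le CU$.

Besides textbook functional analysis, elliptic theory and the Brouwer degree, we use two classical facts.

**(ND)** [4, 12] The functions $\psi_0,\dots,\psi_N$ form a basis of the space of solutions $\psi\in D$ of $-\Delta\psi=pU^{p-1}\psi$.

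**(BK)** [5], [13, Lemma B.3] If $v\in H^1_{\rm loc}$ satisfies $|\Delta v|\le a\,(1+|v|)$ with $a\in L^{N/2}_{\rm loc}$, then $v\in L^r_{\rm loc}$ for every $r<\infty$.

No result about problem (1) is used.

## 2. Set-up

**Parameters.** Fix a ball $\omega\Subset\Omega$ centred at $\xi^*$ whose closure contains no other critical point of $\varrho$. Then $\deg(\nabla\varrho,\omega,0)\ne0$. In the non-degenerate case this degree is the sign of $\det\nabla^2\varrho(\xi^*)$. Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline\omega$.

For small $\varepsilon>0$ and $(t,\xi)\in\Lambda:=[\tfrac12,2]\times\overline\omega$, define $\delta$ and $M$ by
$$\delta^{2m}=\frac{\gamma}{t\,\varrho(\xi)}\,\frac{\varepsilon}{|\ln\varepsilon|},\qquad M=\delta^{-m}.\tag{2}$$
Then
$$\ell(M)=\big(\tfrac12+o(1)\big)|\ln\varepsilon|,\qquad \varepsilon|\ln\varepsilon|=o(\delta^m).\tag{3}$$

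Unless stated otherwise, limits and the symbols $O,o$ refer to $\varepsilon\to0$ and are uniform on $\Lambda$. Equivalently, they hold along every sequence $\varepsilon_n\to0$, $(t_n,\xi_n)\in\Lambda$. In applying dominated convergence, we use that an $L^r$-convergent sequence has a subsequence that converges a.e. and has an $L^r$ majorant.

**The nonlinearity.** Let
$$f(s)=s_+^p\,\ell(s_+)^{-\varepsilon},\qquad g(s)=M^{-p}f(Ms)=s_+^p\,\ell(Ms_+)^{-\varepsilon}.$$
Both functions are $C^1$. For $s\ge0$,
$$sf'(s)=\big(p-\varepsilon k(s)\big)f(s),\qquad k(s):=\frac{s}{(e+s)\,\ell(s)}\in[0,1].\tag{4}$$
Also $0\le1-\ell^{-\varepsilon}\le\varepsilon\ln\ell\le\varepsilon\ell$. By (3), it follows that $\ell(Ms)^{-\varepsilon}=1+o(\delta^m)$ uniformly for bounded $s\geq 0$. Since $U$ is bounded, we obtain
$$0\le g'(s)\le ps_+^{p-1},\qquad g'(s)\to ps_+^{p-1}\ \text{locally uniformly},\qquad |g(U)-U^p|\le o(\delta^m)\,U^p.\tag{5}$$

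**Rescaling.** The map $(Tv)(x)=Mv\big(\frac{x-\xi}{\delta}\big)$ is an isometry of $D$, and $TU=U_{\delta,\xi}$. If $u=Tv$ and $x=\xi+\delta y$, then
$$\big(-\Delta u-f(u)\big)(x)=M^p\big(-\Delta v-g(v)\big)(y).\tag{6}$$

Let $P$ be the orthogonal projection of $D$ onto $H^1_0(\Omega)$, whose elements are extended by zero. Then $\tilde P=T^{-1}PT$ is the orthogonal projection onto $H^1_0(\tilde\Omega)$, where $\tilde\Omega=(\Omega-\xi)/\delta$. Any given test function is fixed by $\tilde P$ for small $\varepsilon$, so $\tilde P\to I$ strongly. Put $V=\tilde PU$.

**Lemma 1.** *There is a continuous map $\overline\omega\ni\xi\mapsto h_\xi\in D$, with $h_\xi=\alpha H(\cdot,\xi)$ in $\Omega$, such that*
$$PU_{\delta,\xi}=U_{\delta,\xi}-\delta^mh_\xi+o(\delta^m)\quad\text{in }D.$$
*Moreover, $\delta^{-m}(U-V)$ is bounded in $D$ and tends weakly to $0$.*

*Proof.* Since $\chi U_{\delta,\xi}\in H^1_0(\Omega)$,
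$$\delta^{-m}(I-P)U_{\delta,\xi}=(I-P)\Big[\alpha(1-\chi)\big(\delta^2+|x-\xi|^2\big)^{-m}\Big].$$
The gradient of the bracket is bounded by $C(1+|x|)^{1-N}\in L^2$. Hence the bracket is a continuous $D$-valued function of $(\delta,\xi)\in[0,1]\times\overline\omega$. This gives the expansion, with
$$h_\xi=(I-P)\big[\alpha(1-\chi)|x-\xi|^{2-N}\big].$$
This function is harmonic in $\Omega$ and has trace $\alpha|x-\xi|^{2-N}$ on $\partial\Omega$. It therefore equals $\alpha H(\cdot,\xi)$ in $\Omega$.

Applying $T^{-1}$ gives $\delta^{-m}(U-V)=T^{-1}h_\xi+o(1)$. The functions $T^{-1}h_\xi(y)=\delta^mh_\xi(\xi+\delta y)$ are bounded in $D$ and tend to $0$ locally uniformly, hence weakly. ∎

## 3. The auxiliary problem

By Sobolev's inequality, $J=(-\Delta)^{-1}:L^{2N/(N+2)}(\mathbb R^N)\to D$ is bounded. With Hölder's inequality this gives
$$\|J(a\phi)\|\le C|a|_{N/2}\|\phi\|.\tag{7}$$

The operator $K\phi=J(pU^{p-1}\phi)$ is self-adjoint on $D$. It is also compact. Indeed, $\phi\mapsto J(a\phi)$ is compact for $a\in C_c(\mathbb R^N)$ by Rellich's theorem, and (7) allows us to approximate $pU^{p-1}\in L^{N/2}$ by such $a$.

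Let $\Pi$ be the orthogonal projection onto $\ker(I-K)$, which is spanned by the $\psi_j$ by (ND). Since $KU=pU$ and $p\ne1$, we have $\Pi U=0$. Put $B=K-\Pi$, a compact operator. The two summands of $I-B=(I-K)+\Pi$ have orthogonal ranges, and their kernels meet only in $0$. Thus $I-B$ is injective, and it is invertible by the Fredholm alternative. None of these operators depends on $\varepsilon$, $t$ or $\xi$.

**Lemma 2.** *For small $\varepsilon$ there is a continuous map $\Lambda\ni(t,\xi)\mapsto v\in D$ such that $v\in H^1_0(\tilde\Omega)\cap C^2(\tilde\Omega)$,*
$$-\Delta v-g(v)=-pU^{p-1}\,\Pi v\quad\text{in }\tilde\Omega,\tag{8}$$
*and $\|v-V\|=o(\delta^m)$.*

*Proof.* Put $A(v)=Jg(v)-\Pi v$. The weak form of (8), with $v\in H^1_0(\tilde\Omega)$, is $v=\tilde PA(v)$. Equivalently, $v$ is a fixed point of
$$S(v)=(I-B)^{-1}\big[\tilde PA(v)-Bv\big]=(I-B)^{-1}\big[\tilde P(A-B)(v)-(I-\tilde P)Bv\big].$$

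*Step 1: $S$ contracts near $U$.* Let $D_r=\{z\in D:\|z-U\|\le r\}$. By (5) and dominated convergence, using $(p-1)N/2=p+1$,
$$\eta(\varepsilon,r):=\sup_{(t,\xi)\in\Lambda}\ \sup_{z\in D_r}\big|g'(z)-pU^{p-1}\big|_{N/2}\longrightarrow0\quad\text{as }(\varepsilon,r)\to(0,0).$$
For $w,z\in D_r$,
$$(A-B)(w)-(A-B)(z)=J\Big[(w-z)\int_0^1\big(g'(z+\tau(w-z))-pU^{p-1}\big)\,d\tau\Big].$$
By (7), $A-B$ is therefore $C\eta(\varepsilon,r)$-Lipschitz on $D_r$. Moreover, $(I-\tilde P)B\to0$ in operator norm, because $B$ is compact and the projections $\tilde P$ tend strongly to $I$. We can thus fix $r>0$ such that $S$ is $\frac12$-Lipschitz on $D_r$ for all small $\varepsilon$.

*Step 2: $V$ is almost fixed.* We have $S(V)-V=(I-B)^{-1}\tilde P\,[A(V)-U]$. Since $\Pi U=0$ and $U=J(U^p)$,
$$A(V)-U=\big[(A-B)(V)-(A-B)(U)\big]+B(V-U)+J\big(g(U)-U^p\big).$$
Each of the three terms is $o(\delta^m)$ in $D$:

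- the first by Step 1, because $\|V-U\|=O(\delta^m)$ and $\eta(\varepsilon,\|V-U\|)\to0$;
- the second because $B$ is compact and $\delta^{-m}(V-U)\rightharpoonup0$;
- the third by (5).

Hence $\|S(V)-V\|=o(\delta^m)$.

*Step 3: the fixed point.* For $w\in D_r$,
$$\|S(w)-U\|\le\tfrac12\|w-V\|+\|S(V)-U\|\le\tfrac r2+o(1).$$
So $S$ maps $D_r$ into itself for small $\varepsilon$. Its unique fixed point $v\in D_r$ satisfies
$$\|v-V\|\le2\|S(V)-V\|=o(\delta^m).$$

For fixed $\varepsilon$ and $w$, the element $S(w)$ depends continuously on $(t,\xi)$. This is because $T^{\pm1}$ are strongly continuous in the parameters, and $Jg(w)$ is continuous by dominated convergence. The contraction constant is uniform, so $v$ is continuous in $(t,\xi)$.

Finally, (BK) applies to (8) with $a=|v|^{p-1}+C$. Interior Calderón–Zygmund and Schauder estimates then give $v\in C^2(\tilde\Omega)$. ∎

From now on $v$ is this function and $u=Tv\in H_0^1(\Omega)\cap C^2(\Omega)$. By Lemmas 1 and 2,
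$$u=U_{\delta,\xi}-\delta^mh_\xi+o(\delta^m)\quad\text{in }D,\qquad \|v-U\|=O(\delta^m).\tag{9}$$
No further estimate of the remainder will be needed.

## 4. The reduced equations

For $0\le j\le N$ define
$$E_j(t,\xi)=\int_\Omega\chi\,\big(-\Delta u-f(u)\big)\,Z_j^\xi u\,dx.$$

**Lemma 3.** *For small $\varepsilon$, the functions $E_j$ are continuous on $\Lambda$. If they all vanish at $(t,\xi)$, then the corresponding $u$ is a positive solution of (1).*

*Proof.* Write $\Pi v=\sum_{i=0}^Nc_i\psi_i$. By (6), (8) and the substitution $x=\xi+\delta y$,
$$E_0=-p\sum_ic_ia_{i0},\qquad E_j=-\frac p\delta\sum_ic_ia_{ij}\quad(j\ge1),$$
where
$$a_{ij}=\int_{\mathbb R^N}\chi(\xi+\delta y)\,U^{p-1}\psi_i\,Z_jv\,dy.$$
Since $(1+|y|)U^p\in L^2$ and $U^p\in L^{2N/(N+2)}$, we have
$$\int_{\mathbb R^N} U^{p-1}|\psi_i|\,|Z_jw|\le C\|w\|\qquad\text{for all }w\in D.$$
This bound and the continuity of $v$ give the continuity of the $E_j$.

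As $v\to U$ in $D$, the same bound gives $a_{ij}\to\int U^{p-1}\psi_i\psi_j$. The limit is the Gram matrix of linearly independent functions, so $(a_{ij})$ is invertible for small $\varepsilon$.

If all $E_j$ vanish, it follows that $\Pi v=0$. Then $-\Delta u=f(u)\ge0$ in $\Omega$, and $u\not\equiv0$. By the maximum principle $u>0$, so $u$ solves (1). ∎

**Lemma 4.** *Uniformly on $\Lambda$,*
$$\delta^{-2m}E_0\to mb\,\varrho(\xi)\,(t-1),\qquad \delta^{-2m}E_j\to-\frac b2\,\partial_j\varrho(\xi)\quad(1\le j\le N).$$

*Proof.* *Step 1: the Pohozaev identities.* Let $F(s)=\int_0^sf$, and set
$$X_0=x-\xi,\quad R_0(s)=NF(s)-msf(s);\qquad X_j=e_j,\quad R_j=0\quad(j\ge1).$$
For $w\in C^2(\Omega)$, direct differentiation gives
$$\Delta w\,Z_j^\xi w=\operatorname{div}\Big(Z_j^\xi w\,\nabla w-\tfrac12|\nabla w|^2X_j\Big),\qquad f(w)\,Z_j^\xi w=\operatorname{div}\big(F(w)X_j\big)-R_j(w).$$
Integrating against $\chi$, we obtain
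$$Q_j(w):=-\int_\Omega\chi\,\Delta w\,Z_j^\xi w=\int_\Omega\Big(Z_j^\xi w\,\nabla w-\tfrac12|\nabla w|^2X_j\Big)\cdot\nabla\chi\tag{10}$$
and
$$E_j=Q_j(u)+\int_\Omega F(u)\,X_j\cdot\nabla\chi+\int_\Omega\chi\,R_j(u).\tag{11}$$

*Step 2: the first two terms of (11).* They involve $u$ only on $\Sigma=\{\nabla\chi\ne0\}$, which is at positive distance from $\overline\omega$. Put
$$W=U_{\delta,\xi}-\alpha\delta^mH(\cdot,\xi).$$
In $H^1(\Sigma)\cap L^{p+1}(\Sigma)$ we have $W=O(\delta^m)$ and, by (9), $u-W=o(\delta^m)$. By (10), $Q_j$ is a quadratic form bounded in the $H^1(\Sigma)$ norm, uniformly in $\xi$. Also $0\le F(s)\le|s|^{p+1}$. Hence
$$Q_j(u)=Q_j(W)+o(\delta^{2m}),\qquad \int_\Omega F(u)\,X_j\cdot\nabla\chi=O(\delta^{N})=o(\delta^{2m}).$$

Since $-\Delta W=U_{\delta,\xi}^p$, the definition of $Q_j$ gives
$$Q_j(W)=\int_\Omega\chi\,U_{\delta,\xi}^p\,Z_j^\xi U_{\delta,\xi}-\alpha\delta^m\int_\Omega\chi\,U_{\delta,\xi}^p\,Z_j^\xi H(\cdot,\xi).$$
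The first integral equals $-\frac1{p+1}\int_\Sigma U_{\delta,\xi}^{p+1}X_j\cdot\nabla\chi=O(\delta^N)$. In the second,
$$\alpha\delta^{-m}U_{\delta,\xi}^p(x)=\alpha\delta^{-N}U^p\Big(\frac{x-\xi}\delta\Big)$$
is an approximate identity at $\xi$ of mass $b$. The value of $Z_j^\xi H(\cdot,\xi)$ at $x=\xi$ is $m\varrho(\xi)$ for $j=0$. For $j\ge1$ it is $\frac12\partial_j\varrho(\xi)$, by the symmetry of $H$. Therefore
$$\delta^{-2m}Q_0(u)\to-mb\,\varrho(\xi),\qquad \delta^{-2m}Q_j(u)\to-\frac b2\,\partial_j\varrho(\xi)\quad(j\ge1).\tag{12}$$
This proves the lemma for $j\ge1$.

*Step 3: the last term of (11) for $j=0$.* Since $N-m=mp$, (4) gives
$$R_0'(s)=m\big(pf(s)-sf'(s)\big)=m\varepsilon\,k(s)f(s)\qquad(s\ge0),$$
and $R_0(s)=0$ for $s\le0$. Changing variables and using $M^{p+1}\delta^N=1$, we get
$$\int_\Omega\chi R_0(u)\,dx=\frac{m\varepsilon}{\ell(M)}\int_{\mathbb R^N}\chi(\xi+\delta y)\,\Theta(v)\,dy,\qquad \Theta(s):=\int_0^{s_+}\ell(M)\,k(M\sigma)\,g(\sigma)\,d\sigma.\tag{13}$$

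The function $\ell$ is positive, increasing and concave, so $\ell(M\sigma)\ge\min(1,\sigma)\,\ell(M)$. Thus, for each $\sigma>0$, the factor
$$\ell(M)\,k(M\sigma)=\frac{M\sigma}{e+M\sigma}\cdot\frac{\ell(M)}{\ell(M\sigma)}$$
is at most $1+1/\sigma$. It tends to $1$, while $0\le g(\sigma)\le\sigma^p$ and $g(\sigma)\to\sigma^p$. Consequently,
$$0\le\Theta(s)\le|s|^p+|s|^{p+1},\qquad \Theta(s)\to\frac{s_+^{p+1}}{p+1}\quad\text{locally uniformly}.$$

By (9), $v\to U$ in $L^{p+1}(\mathbb R^N)$. We also have $v\to U$ in $L^p(\mathbb R^N)$. Indeed, $v=0$ outside $\tilde\Omega$ and $U\in L^p$, while Hölder's inequality and (9) give
$$\|v-U\|_{L^p(\tilde\Omega)}\le|\tilde\Omega|^{\frac1{p(p+1)}}\,|v-U|_{p+1}=O\big(\delta^{m-m/p}\big)\to0.$$
By dominated convergence, the integral over $\mathbb R^N$ in (13) tends to $\frac1{p+1}\int U^{p+1}=\frac{b\gamma}2$. By (3) and (2),
$$\int_\Omega\chi R_0(u)=(1+o(1))\,mb\gamma\,\frac{\varepsilon}{|\ln\varepsilon|}=(1+o(1))\,mb\,t\,\varrho(\xi)\,\delta^{2m}.$$
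Together with (11) and (12), this proves the lemma for $j=0$. ∎

## 5. Proof of the theorem

By Lemmas 3 and 4, the maps
$$\Psi_\varepsilon(t,\xi)=\frac{1}{b\,\delta^{2m}}\Big(\frac{E_0}{m\varrho(\xi)},\,-2E_1,\dots,-2E_N\Big)$$
are continuous on $\Lambda$ and converge uniformly to
$$\Psi(t,\xi)=\big(t-1,\nabla\varrho(\xi)\big).$$
The only zero of $\Psi$ in $\Lambda$ is the interior point $(1,\xi^*)$, and
$$\deg(\Psi,\operatorname{int}\Lambda,0)=\deg(\nabla\varrho,\omega,0)\ne0.$$
Hence $\Psi_\varepsilon$ has a zero $(t_\varepsilon,\xi_\varepsilon)\in\Lambda$ for every small $\varepsilon$. Every limit point of these zeros as $\varepsilon\to0$ is a zero of $\Psi$, so $(t_\varepsilon,\xi_\varepsilon)\to(1,\xi^*)$.

By Lemma 3, the corresponding function $u_\varepsilon$ is a positive solution of (1). By (2), its concentration parameter satisfies
$$\delta_\varepsilon^{N-2}\,\frac{|\ln\varepsilon|}{\varepsilon}=\frac{\gamma}{t_\varepsilon\,\varrho(\xi_\varepsilon)}\to\frac{\gamma}{\varrho(\xi^*)}.$$

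Finally, put $\Phi_\varepsilon=u_\varepsilon-U_{\delta_\varepsilon,\xi_\varepsilon}$. By (9) and the continuity of $\xi\mapsto h_\xi$, we have $\delta_\varepsilon^{-m}\Phi_\varepsilon\to-h_{\xi^*}$ in $D$. Restricting to $\Omega$ gives $\delta_\varepsilon^{-m}\Phi_\varepsilon\to-\alpha H(\cdot,\xi^*)$ in $H^1(\Omega)$. In particular,
$$\int_\Omega|\nabla\Phi_\varepsilon|^2=O\big(\delta_\varepsilon^{N-2}\big)=O\Big(\frac{\varepsilon}{|\ln\varepsilon|}\Big).\qquad∎$$
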